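\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathcal P}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\BIC}{\mathrm{BIC}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{Hardness of Edge Deletion for All Dense Hereditary Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a property $\P$ of $k$-uniform hypergraphs, let $\ex_\P(G)$ be the largest number of edges in a subgraph of $G$ satisfying $\P$. Yannakakis asked for a general hardness theorem for this quantity, like the one known for vertex deletion to hereditary properties. Alon, Shapira and Sudakov gave one for dense monotone graph properties, and Gishboliner, Levanzov and Shapira extended it to hypergraph properties with finitely many forbidden subgraphs.

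We treat all dense hereditary properties, in every uniformity $k\ge2$. Assuming that NP has no randomized subexponential algorithms, we show that for a nontrivial hereditary $\P$, one can efficiently approximate $\ex_\P(G)$ to within $O(N^{k-\delta})$ for some $\delta>0$ if and only if always answering $0$ does so. We also determine which dense hereditary properties admit a constant-factor approximation: exactly those containing all $k$-partite $k$-graphs. All others are hard to approximate within a polynomial factor. In two of the three cases of the classification we prove NP-hardness. One of these gives the conjecture of Ailon and Alon for arbitrary, possibly infinite, forbidden families.
\end{abstract}

\section{Introduction}

The hardness of vertex deletion is known in full generality. Lewis and Yannakakis \cite{LY} proved that it is NP-hard for every hereditary graph property that holds for infinitely many graphs and fails for infinitely many. Lund and Yannakakis \cite{LuY} showed that the largest induced subgraph with such a property is also hard to approximate. Yannakakis \cite{Y} asked for results of similar generality when edges are deleted instead.

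We study this question for $k$-uniform hypergraphs, or \emph{$k$-graphs}, where $k\ge2$ is fixed. A property $\P$ of $k$-graphs is \emph{hereditary} if it is closed under deleting vertices, and \emph{nontrivial} if some $k$-graph does not have it. Let $\ex_\P(G)$ be the largest number of edges in a subgraph of $G$ that belongs to $\P$. The subgraph need not be spanning.\footnote{This only matters if $\P$ is not closed under adding isolated vertices. For such properties the spanning version can be easy. For example, the largest spanning complete multipartite subgraph of a graph is read off from the components of its complement.} We write $N$ for the number of vertices of the input $G$.

A $k$-graph is \emph{$k$-partite} if its vertices can be split into $k$ parts so that each edge meets every part. Let $K(t)$ be the complete $k$-partite $k$-graph with parts of size $t$. Call $\P$ \emph{dense} if every $K(t)$ is a subgraph, not necessarily induced, of a member of $\P$. If $\P$ is not dense, then $\ex_\P(G)=O(N^{k-\delta})$ for some $\delta>0$, by a theorem of Erd\H{o}s \cite{E}.

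The known general results for dense properties concern \emph{$\mathcal F$-freeness}, the property of having no subgraph from a family $\mathcal F$. It is dense exactly when no member of $\mathcal F$ is $k$-partite.

\begin{theorem}[\cite{ASS} for $k=2$; \cite{GLS} for $k\ge3$]\label{thm:old}
Let $\P$ be $\mathcal F$-freeness, where $\mathcal F\ne\emptyset$ has no $k$-partite member. Suppose that $k=2$ or that $\mathcal F$ is finite. Then for every $\delta>0$, approximating $\ex_\P(G)$ to within $N^{k-\delta}$ is NP-hard.
\end{theorem}

Ailon and Alon \cite{AA} conjectured that the result for graphs extends to all $k$, and \cite{GLS} left the case of infinite families open. Recent work has settled the exact complexity for a single forbidden graph \cite{GH} and has extended the graph case of Theorem \ref{thm:old} to generalized Tur\'an problems \cite{CHLMX,GLS2}. All of these results are about properties closed under deleting edges. Many well-studied targets of edge deletion, such as chordal graphs, interval graphs, perfect graphs and cographs, are only hereditary. Here there is a classification of the exact complexity for one forbidden induced graph \cite{ASaS}. Alon and Stav \cite{AS} also proved additive hardness for several families of hereditary graph properties, in the version where edges may be added as well.

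Our main result covers every hereditary property. It uses the assumption
\begin{equation}\label{eq:A}
\mathrm{NP}\not\subseteq\bigcap_{\varepsilon>0}\mathrm{BPTIME}\big(2^{n^\varepsilon}\big),
\end{equation}
which follows from the randomized Exponential Time Hypothesis.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}, and let $\P$ be a nontrivial hereditary property of $k$-graphs. Then $\ex_\P(G)$ can be approximated in polynomial time to within $O(N^{k-\delta})$, for some $\delta>0$, if and only if $\P$ is not dense.
\end{theorem}

Theorem \ref{thm:main} follows from a finer classification, which also describes multiplicative approximation.

\begin{theorem}\label{thm:tri}
Let $\P$ be a nontrivial dense hereditary property of $k$-graphs. There is $c>0$ such that the following holds for every $\delta>0$.
\begin{enumerate}
\item If $K(t)\notin\P$ for some $t$, then it is NP-hard to approximate $\ex_\P(G)$ to within an additive error $N^{k-\delta}$, and also to within a factor $N^c$.
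\item If $\P$ contains all $k$-partite $k$-graphs, then $\ex_\P(G)$ can be approximated in polynomial time to within a factor $k^k/k!$. It is NP-hard to approximate it to within an additive error $N^{k-\delta}$, and also to within a factor $1+c$.
\item In the remaining case, assuming \eqref{eq:A}, no polynomial-time algorithm approximates $\ex_\P(G)$ to within an additive error $N^{k-\delta}$ or to within a factor $N^c$.
\end{enumerate}
\end{theorem}

To our knowledge, both theorems are new already for graphs. There, Item 1 covers chordal, interval, split and claw-free graphs. Item 2 covers perfect and comparability graphs. Item 3 covers cographs, chain graphs, permutation graphs and weakly chordal graphs. The proof of Item 2 also gives the full Ailon--Alon conjecture.

\begin{corollary}\label{cor:AA}
Let $\mathcal F$ be any nonempty family of non-$k$-partite $k$-graphs, and let $\delta>0$. It is NP-hard to approximate, to within $N^{k-\delta}$, the least number of edge deletions that make $G$ $\mathcal F$-free.
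\end{corollary}

We do not prove NP-hardness in Item 3. This case includes the Maximum Edge Biclique problem, whose polynomial-factor hardness was proved under \eqref{eq:A} in \cite{AMS}. Our own reduction runs in randomized polynomial time, and \eqref{eq:A} enters only through a theorem of Khot and Saket \cite{KS}. It can be replaced by the Small Set Expansion Hypothesis together with $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

\subsection{Overview of proofs}

The proof in \cite{GLS} picks a forbidden $k$-graph that is minimal in the homomorphism order, and builds inputs in which only copies of its core matter. An infinite family need not have a minimal member. Moreover, for a hereditary property, deleting an edge can create new forbidden induced subgraphs. We therefore never try to list the obstructions in the input. In YES instances we exhibit a subgraph of a kind known to lie in $\P$, and in NO instances we use only finitely many $k$-graphs outside $\P$.

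Item 1 is a short reduction from Maximum Clique. For Item 2, we consider the optimal solutions of weighted Tur\'an problems on a fixed number of vertices. We do not know these solutions. Still, symmetry alone produces a weighting for which they express the constraint ``exactly $m$ of these $q$ edges are present'', and this suffices to encode 3-coloring. The intended solution is homomorphic to a single optimal solution, so it avoids all obstructions at once.

For Item 3, view a $k$-partite $k$-graph as a Boolean function of $k$ variables. There is a $j$ such that $\P$ contains all functions depending on the first $j$ variables, but not all functions depending on the first $j+1$. We encode a bipartite graph using $j$ variables for one side and one variable for the other. A large biclique then gives a large subgraph in $\P$. If there is no large biclique, we show that every large subgraph contains every fixed pattern on $j+1$ variables.

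\subsection{Paper organization}

Section \ref{sec:main} states one lemma for each case, proves the first, and deduces the results above. The other two lemmas are proved in Sections \ref{sec:two} and \ref{sec:three}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tri}}\label{sec:main}

It is convenient to work with spanning subgraphs. For a hereditary $\P$ containing all edgeless $k$-graphs, let $\spn_\P(G)$ be the largest number of edges in a spanning subgraph of $G$ that lies in $\P$. Inputs of reductions are assumed to be sufficiently large.

Let $X_1,\dots,X_r$ be finite sets. A \emph{random $t$-box} consists of independent uniform elements $x_{i,a}\in X_i$, for $i\in[r]$ and $a\in[t]$. Its \emph{cells} are the tuples $x_\omega=(x_{1,\omega_1},\dots,x_{r,\omega_r})$ with $\omega\in[t]^r$. The box is \emph{degenerate} if $x_{i,a}=x_{i,a'}$ for some $i$ and $a\neq a'$. This has probability at most $rt^2/\min_i|X_i|$. We use the following standard inequality (see \cite{Hat} for $r=2$).

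\begin{lemma}\label{lem:box}
Let $E\subseteq X_1\times\dots\times X_r$ have density $\rho$, and let $P$ be the probability that all cells of a random $t$-box lie in $E$. Then any given $\ell\geq 1$ cells all lie in $E$ with probability at most $P^{\ell/t^r}$. In particular, $P\ge\rho^{t^r}$.
\end{lemma}

\begin{proof}
Consider $\E\prod_\omega f_\omega(x_\omega)$ for nonnegative functions $f_\omega$. Given the elements outside coordinate $i$, it factors into $t$ terms, one for each value $a$ of $\omega_i$. By H\"older's inequality, it is at most the geometric mean over $a\in[t]$ of the same expression with $f_\omega$ replaced by $f_{\omega'}$, where $\omega'$ is $\omega$ with its $i$th entry set to $a$. Doing this for every $i$ gives
\[
\E\prod_\omega f_\omega(x_\omega)\le\prod_{\omega'}\Big(\E\prod_\omega f_{\omega'}(x_\omega)\Big)^{1/t^r}.
\]
Take $f_\omega=1_E$ for the given cells and $f_\omega=1$ for the others.
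\end{proof}

The \emph{blowup} $G[b]$ has a set of $b$ vertices for each vertex of $G$, and a complete $k$-partite $k$-graph for each edge of $G$. A \emph{transversal} picks one vertex from each of these sets. As in \cite{GLS}, we analyze blowups by sampling a transversal.

\begin{lemma}\label{lem:blowup}
Let $\P$ be hereditary and contain all edgeless $k$-graphs, and let $G$ have $n\ge2$ vertices.
\begin{enumerate}
\item $\spn_\P(G[b])\le b^k\spn_\P(G)$.
\item Suppose that $J[t]\notin\P$, and that every spanning subgraph of $G$ with at least $\Lambda$ edges has an induced copy of $J$. If $b\ge n^{C}$, where $C=C(J,t)$, then $\spn_\P(G[b])\le(\Lambda+1)b^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\in\P$ be a spanning subgraph of $G[b]$. A random transversal induces a spanning subgraph $H_0\in\P$ of $G$, and $\E\,e(H_0)=e(H)/b^k$. This proves Item 1.

For Item 2, put $v=|V(J)|$. A given injection $V(J)\to V(G)$ is an induced embedding into $H_0$ with probability at most $(vt^2/b)^{1/t^v}$. Otherwise Lemma \ref{lem:box} would give a nondegenerate box inducing $J[t]$ in $H$. So for large $C$, the probability that $H_0$ has an induced copy of $J$ is at most $n^{-k}$, and $\E\,e(H_0)\le\Lambda+1$.
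\end{proof}

\subsection{The Three Cases}

\begin{lemma}\label{lem:one}
Let $\P$ be dense, hereditary and closed under adding isolated vertices, and let $K(t)\notin\P$. Put $c=(2t+2)^{-k}$. For every $0<\delta<c$, it is NP-hard to distinguish $\spn_\P(G)\ge N^{k-\delta}$ from $\spn_\P(G)\le N^{k-c}$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\delta/(2kt)$. By H\aa stad \cite{Has} and Zuckerman \cite{Zu}, it is NP-hard to distinguish $N$-vertex graphs $\Gamma$ with clique number at least $N^{1-\varepsilon}$ from those with clique number at most $N^\varepsilon$. Let $G$ be the $k$-graph on $V=V(\Gamma)$ whose edges are the $k$-cliques of $\Gamma$.

As $\P$ is dense and hereditary, for every $u$ it has a member with $ku$ vertices and at least $u^k$ edges. In the first case, this gives $\spn_\P(G)\ge\lfloor N^{1-\varepsilon}/k\rfloor^k\ge N^{k-\delta}$.

In the second case, put $s=\lceil2N^\varepsilon\rceil^t$, so that $2s\le N^c$. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, any $s$ vertices of $\Gamma$ contain an independent $t$-set. By averaging, any $w\ge s$ vertices contain at least $\binom wt/\binom st\ge(w/s)^t$ of them.

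Suppose that $E\subseteq V^i$ has density at least $\rho=N^{-\gamma}$, where $c\le\gamma\le1/2$. At least a $\rho/2$ fraction of the tuples $z\in V^{i-1}$ have at least $\rho N/2\ge s$ extensions in $E$. Hence there is an independent $t$-set $I$ such that $\{z:\{z\}\times I\subseteq E\}$ has density at least
\[
\frac\rho2\Big(\frac{\rho}{2s}\Big)^t\ge N^{-(2t+2)\gamma}.
\]
Now let $H\subseteq G$ have more than $N^{k-c}$ edges, and apply this step $k$ times, starting with the ordered edges of $H$. We get independent $t$-sets $I_1,\dots,I_k$ all of whose transversals are edges of $H$. In particular, these sets are disjoint. Any other $k$-subset of their union has two vertices in one $I_i$, so it is not an edge of $G$. Thus $H$ has an induced $K(t)$, and $H\notin\P$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\P$ be a nontrivial hereditary property containing all $k$-partite $k$-graphs. There is $\varepsilon>0$ such that for every $\delta>0$ the following is NP-hard: given $G$ with $e(G)\ge N^{k-\delta}$ and a number $\Lambda$, distinguish $\spn_\P(G)\ge\Lambda$ from $\spn_\P(G)\le\Lambda-\varepsilon e(G)$.
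\end{lemma}

For the third case, fix rational constants $0<\alpha,\beta,\theta<1$ and an integer $\kappa\ge1$. In the problem $\BIC(\alpha,\beta,\theta,\kappa)$, we are given a bipartite graph with sides $A,B$ and must distinguish between:
\begin{itemize}
\item YES: some set of at least $\beta|B|$ vertices of $B$ has at least $\alpha^{1-\theta}|A|$ common neighbors.
\item NO: every set of at least $\beta^\kappa|B|$ vertices of $B$ has at most $\alpha|A|$ common neighbors.
\end{itemize}

\begin{lemma}\label{lem:three}
Let $\P$ be hereditary and closed under adding isolated vertices. Suppose that $\P$ contains every $K(t)$ but not every $k$-partite $k$-graph. There is an integer $m=m(\P)$ such that, whenever $\kappa\ge6m/\theta$ and $\delta>0$, the following holds for some $c>0$. A randomized polynomial-time algorithm maps instances of $\BIC(\alpha,\beta,\theta,\kappa)$ to pairs $(G,\Lambda)$ with $\Lambda\ge N^{k-\delta}$, so that with probability $1-o(1)$ we have $\spn_\P(G)\ge N^c\Lambda$ for YES instances and $\spn_\P(G)\le\Lambda$ for NO instances.
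\end{lemma}

\subsection{Combining the Cases}

We need the large-alphabet version of Khot's quasi-random PCP \cite{K}, due to Khot and Saket \cite{KS}. We state it with weakened constants and in the language of hypergraphs (compare \cite{HS}). The vertices are the locations in the proof and the tuples are the verifier's queries.

\begin{theorem}[\cite{KS}]\label{thm:KS}
For every $\varepsilon>0$ there is $d\ge2$ such that for every sufficiently large fixed power of two $r$, there is a reduction running in time $2^{O(n^\varepsilon)}$ that maps a SAT formula of size $n$ to a vertex set and a list of $d$-tuples of vertices, with the following properties.
\begin{enumerate}
\item If the formula is satisfiable, then some set with at most a $2/r$ fraction of the vertices contains at least a $\frac12r^{-(d-1)}$ fraction of the tuples.
\item Otherwise, for every $\zeta$, every set with a $\zeta$ fraction of the vertices contains at most a $\zeta^d+r^{-d}$ fraction of the tuples.
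\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Let $\P^+$ consist of the $k$-graphs that belong to $\P$ once their isolated vertices are removed. It is hereditary, dense and closed under adding isolated vertices, and $\ex_\P=\spn_{\P^+}$. Every $k$-graph is an induced subgraph of one without isolated vertices, and the same holds within the $k$-partite $k$-graphs. So $\P^+$ is nontrivial and falls under the same item as $\P$, and we may assume $\P=\P^+$.

The hardness statements in Items 1 and 2 follow from Lemmas \ref{lem:one} and \ref{lem:two}, applied with a smaller $\delta$. For the algorithm in Item 2, a random partition into $k$ parts shows that $\frac{k!}{k^k}e(G)\le\ex_\P(G)\le e(G)$.

For Item 3, use \eqref{eq:A} to fix $\varepsilon>0$ such that SAT has no randomized algorithm running in time $2^{O(n^\varepsilon)}$. Take $d$ from Theorem \ref{thm:KS} and $m$ from Lemma \ref{lem:three}. Put $\theta=1/(3d)$ and $\kappa=18md$. Let $r$ be a sufficiently large power of $8$, and put
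\[
\alpha=r^{-(d-1/3)},\qquad\beta=1-2/r.
\]
Let $A$ be the list of tuples and $B$ the set of vertices from Theorem \ref{thm:KS}, and join each tuple to the vertices it does not contain. The common neighbors of $B'\subseteq B$ are the tuples inside $B\setminus B'$.

A satisfiable formula gives a YES instance, because $\frac12r^{-(d-1)}\ge r^{-(d-2/3)}\ge\alpha^{1-\theta}$. An unsatisfiable formula gives a NO instance, because $1-\beta^\kappa\le2\kappa/r$ and $(2\kappa/r)^d+r^{-d}\le\alpha$. By Lemma \ref{lem:three}, an algorithm as in Item 3 would therefore decide SAT in randomized time $2^{O(n^\varepsilon)}$. For the multiplicative statement we apply the lemma with $\delta=1$ and decrease $c$.
\end{proof}

Under the Small Set Expansion Hypothesis, Manurangsi \cite{M} showed that for every $\eta>0$ it is NP-hard to distinguish $n\times n$ bipartite graphs containing a biclique with sides of size $(1/2-\eta)n$ from those containing none with sides of size $\eta n$. Then $\BIC(\frac19,\frac13,\frac12,\kappa)$ is NP-hard for every $\kappa$. This justifies the alternative assumption mentioned in the introduction.

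\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:AA}]
If no member of $\P$ contains $K(t)$, then Lemma \ref{lem:box} gives $\ex_\P(G)=O(N^{k-1/t^k})$, and we may output $0$. If $\P$ is dense, apply Theorem \ref{thm:tri}. The corollary follows from Lemma \ref{lem:two} with $\P$ being $\mathcal F$-freeness.
\end{proof}

\section{Proof of Lemma \ref{lem:two}}\label{sec:two}

A \emph{homomorphism} of $k$-graphs is a map of vertices that sends edges to edges. Call $J$ \emph{safe} if every $k$-graph homomorphic to $J$ belongs to $\P$. All $k$-partite $k$-graphs are safe, large complete $k$-graphs are not, and anything homomorphic to a safe $k$-graph is safe.

\subsection{Finding a Gadget}

For $w:\binom{[n]}k\to\Z$ and a $k$-graph $J$ on $[n]$, write $w(J)=\sum_{e\in J}w(e)$. A \emph{face} is the set of maximizers of $w(J)$ among the safe $k$-graphs on $[n]$, for some positive $w$. If $\Phi$ is a face and $w'$ is any integer weighting, then the maximizers of $w'$ within $\Phi$ form a face: use a large multiple of $w$ plus $w'$.

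For $1\le j\le k$, a \emph{$j$-gadget of size $q$} consists of a face $\Phi$ on some $[n]$ and disjoint sets $R,C\subseteq[n]$, with $|R|=k-j$ and $|C|=q$, such that:
\begin{itemize}
\item $\Phi$ is invariant under all permutations of $C$.
\item All $J\in\Phi$ contain the same number $m$ of the sets $R\cup S$ with $S\in\binom Cj$, and $0<m<\binom qj$.
\end{itemize}
Deriving hardness from a symmetric set of optima with no symmetric member is in the spirit of the finite-valued CSP dichotomy of Thapper and \v{Z}ivn\'y \cite{TZ}.

\begin{lemma}\label{lem:gadget}
For every $1\le j\le k$ there are $j$-gadgets of arbitrarily large size.
\end{lemma}

\begin{proof}
For $j=k$, take $w=1$ and $C=[n]$ with $n$ large. Now suppose that the lemma holds for some $j\ge2$, but all $(j-1)$-gadgets have size less than $q_0$.

Consider a $j$-gadget of size $q>q_0$. Put $\bar m=\binom qj-m$ and $b_q=\binom{q-1}{j-1}$. Fix $v\in C$, and let $d(J)$ count the edges $R\cup S$ of $J$ with $v\in S\in\binom Cj$. By symmetry, $d$ is positive for some $J\in\Phi$ and less than $b_q$ for some $J\in\Phi$. The maximizers of $d$ in $\Phi$ form a face that is invariant under permutations of $C\setminus\{v\}$, and so do the minimizers. Neither face forms a $(j-1)$-gadget with $R\cup\{v\}$ and $C\setminus\{v\}$. So the maximum of $d$ is $b_q$ and the minimum is $0$.

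It follows that $m\ge b_q$ and $\bar m\ge b_q$. Moreover, by passing to one of these two faces and to $C\setminus\{v\}$, we can subtract $b_q$ from whichever of $m,\bar m$ we choose, leaving the other unchanged. If the result is positive, we have a $j$-gadget of size $q-1$.

Start with a very large $q$. The rule above is symmetric in $m$ and $\bar m$, so assume $m\le\bar m$. Subtract from $m$ for as long as it stays positive. The current size $a$ satisfies $\binom aj\ge\bar m\ge\frac12\binom qj$, and hence $a\ge q/2$. So we stop at some size $a\ge q/2$ with $m=b_a$ and $\bar m=\binom{a-1}j>b_a$. Now subtract once from $\bar m$ and then once from $m$. We obtain a $j$-gadget of size $a-2$ with
\[
m=b_a-b_{a-1}=\binom{a-2}{j-2}.
\]
For large $a$ this is less than $b_{a-2}=\binom{a-3}{j-1}$, a contradiction.
\end{proof}

Fix a $1$-gadget of size $q\ge3$. From now on $n,w,\Phi,R,C,m$ refer to it and are constants. Let $w^*$ be the common weight of the members of $\Phi$, and let $w_0$ be the sum of all weights.

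A \emph{chart} in a set $U\supseteq[n]$ is an injection $\psi:[n]\to U$. For a $k$-graph $H$ on $U$, let $\psi^{-1}(H)$ be the $k$-graph on $[n]$ formed by the sets $e$ with $\psi(e)\in H$. Vertices of $U\setminus[n]$ are called \emph{local}.

\begin{lemma}\label{lem:charts}
There is $\varepsilon_1>0$ for which the following is NP-hard. Given $U$ and a list of $L$ charts, with each local vertex in the image of at least one and at most $O(1)$ of them, distinguish between:
\begin{itemize}
\item YES: some safe $k$-graph $H$ on $U$ has $\psi^{-1}(H)\in\Phi$ for all the charts.
\item NO: every $k$-graph $H$ on $U$ has $\psi^{-1}(H)\notin\Phi$ for at least $\varepsilon_1L$ of the charts.
\end{itemize}
\end{lemma}

\begin{proof}
There are $\Delta$ and $\varepsilon_0>0$ such that, for graphs of maximum degree at most $\Delta$, it is NP-hard to distinguish 3-colorable graphs from those in which every 3-coloring makes at least an $\varepsilon_0$ fraction of the edges monochromatic \cite{Pe,FHKS}. Take such a graph, without isolated vertices. Create points $(v,i)$ and $(uv,i)$ for all vertices $v$, edges $uv$ and $i\in\Z_3$, and form the triples
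\[
\{(v,0),(v,1),(v,2)\}\qquad\text{and}\qquad\{(u,i),(v,i),(uv,i)\}.
\]
Let $M$ be the number of triples. It is at most five times the number of edges.

A proper 3-coloring $f$ gives a 3-coloring of the points in which each triple sees all colors: color $(v,i)$ by $f(v)+i$, and give $(uv,i)$ the missing color. Conversely, suppose that a set of points meets all but $\ell$ triples exactly once. Color $v$ by the unique $i$ with $(v,i)$ in the set, or arbitrarily if there is no unique such $i$. At most $\Delta\ell$ edges are monochromatic. So in the negative case, $\ell\ge\varepsilon_0M/(5\Delta)$.

Let $U$ consist of $[n]$ and a separate copy of the points for each $I\in\binom C3$. The list contains the identity chart $M$ times. For each $I$ and each triple, it also contains a chart that fixes $[n]\setminus I$ and maps $I$ onto the $I$th copy of the triple. Thus $L=(\binom q3+1)M$.

If the graph is 3-colorable, use the elements of $I$ as the three colors on the $I$th copy. Together with the identity on $[n]$, this gives a map $h:U\to[n]$ such that every $h\circ\psi$ permutes $C$ and fixes the rest of $[n]$. For any $J\in\Phi$, the $k$-graph $H=\{e:h(e)\in J\}$ is as required.

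In the negative case, let $H$ be any $k$-graph on $U$. If $H$ does not induce a member of $\Phi$ on $[n]$, then $M$ charts fail. Otherwise, exactly $m$ vertices $v\in C$ satisfy $R\cup\{v\}\in H$. Since $0<m<q$, some $I\in\binom C3$ contains exactly $r\in\{1,2\}$ of them. Let $S$ be the set of points $x$ in the $I$th copy with $R\cup\{x\}\in H$. If the chart of a triple in this copy gives a member of $\Phi$, then $S$ meets the triple in exactly $r$ points. Applying the bound on $\ell$ to $S$ or to its complement, we see that at least $\varepsilon_0M/(5\Delta)$ charts fail.
\end{proof}

\subsection{From Safe Graphs to the Property}

A member of $\P$ need not be safe. The next lemma shows that, inside a suitable host, most of its small samples are. For an ordered set $S$, a vector $a\in[s]^S$ and $e\in\binom Sk$, let $a_e\in[s]^k$ be the restriction of $a$ to $e$.

\begin{lemma}\label{lem:safe}
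For every $\zeta>0$ there are $s$ and $g:[s]^k\to\{0,1\}$ with the following property. Let $|S|=n$, and let $H\in\P$ be a $k$-graph on $S\times[s]$ whose edges all have the form $\{(u,a_u):u\in e\}$ with $e\in\binom Sk$. Suppose that for each $e$, all such edges have the same value of $g(a_e)$. Then a random transversal of $H$ induces a safe $k$-graph with probability at least $1-\zeta$.
\end{lemma}

\begin{proof}
Choose $t$ so that for every unsafe $J$ on $n$ vertices, some spanning subgraph $F_J$ of $J[t]$ is not in $\P$. Put $\pi_0=(\zeta2^{-\binom nk})^{t^n}$ and $\eta=\pi_02^{-(nt)^k}/4$.

A \emph{cylinder intersection} in $[s]^k$ is an intersection of sets, each of which ignores some coordinate. There are at most $2^{ks^{k-1}}$ of them. By Hoeffding's inequality, for large $s>nt^2/\eta$, a random $g$ has the following property with positive probability: it takes each value at least $|Y|/2-\eta s^k$ times on every cylinder intersection $Y$. Fix such a $g$.

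If the conclusion fails, some unsafe $J$ is induced with probability at least $\zeta2^{-\binom nk}$. Take a random $t$-box in $[s]^S$. It defines a random pattern on $S\times[t]$, in which a $k$-set is an edge if the corresponding vertices form an edge of $H$. By Lemma \ref{lem:box}, the pattern equals $J[t]$ with probability at least $\pi_0$.

Suppose that the pattern equals $Q$ with probability $\pi$, and let $f$ be an edge of $Q$. Fix all random choices except the $k$ belonging to $f$. The choices for which the pattern agrees with $Q$ away from $f$ form a cylinder intersection. One of the two values of $g$ forces $f$ to be a non-edge. So the pattern equals $Q-f$ with probability at least $\pi/2-\eta$.

Removing edges one at a time, we find that the pattern equals $F_J$ with probability at least $\pi_02^{-(nt)^k}-2\eta>nt^2/s$. So this happens for a nondegenerate box, and $H$ has an induced copy of $F_J$. This contradicts $H\in\P$.
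\end{proof}

\subsection{The Reduction}

Take an instance from Lemma \ref{lem:charts}, and order $U$. Let $Z$ be the $k$-graph of all $k$-sets contained in the image of a chart. For $e\in Z$, let $W(e)$ be the sum of $w(\psi^{-1}(e))$ over the charts whose image contains $e$. Put $p=\max_eW(e)$ and $I_e=\{1,\dots,W(e)\}\subseteq\Z_{2p}$. Note that $I_e$ and $I_e+p$ are disjoint.

Choose a coloring $\chi:Z\to[D]$ in which two distinct edges get different colors whenever one of them lies in $[n]$, or some chart contains a local vertex of each. Local vertices lie in $O(1)$ charts, so greedy coloring achieves this with $D=O(1)$. Take $s,g$ from Lemma \ref{lem:safe}, with $\zeta$ defined by $(w_0+1)2^{\binom nk}\zeta=\varepsilon_1/2$.

The $k$-graph $G_0$ has vertex set $U\times\Z_{2p}^D\times[s]$. For $e\in Z$, the set $\{(u,x_u,a_u):u\in e\}$ is an edge of $G_0$ when
\[
\sigma_e+p\,g(a_e)\in I_e,\qquad\text{where }\sigma_e=\sum_{u\in e}x_u(\chi(e)).
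\]
There are no other edges, and $G_0$ has polynomial size. The number of edges over $e$ is $\lambda W(e)$, where $\lambda=((2p)^Ds)^k/(2p)$. Hence $e(G_0)=\lambda Lw_0$.

A transversal over $S\subseteq U$ is a choice of $(x_u,a_u)$ for each $u\in S$. It is \emph{full} if it spans an edge of $G_0$ over every edge of $Z$ inside $S$.

\begin{claim}\label{cl:full}
Let $S$ be an edge of $Z$ or the image of a chart. Every full transversal over $S$ has the same positive number of extensions to a full transversal over $U$.
\end{claim}

\begin{proof}
Fix all $a_u$, and fix $x_u$ for $u\in S$. Choose the other $x_u$ uniformly. It suffices to show that the sums $\sigma_e$ with $e\in Z$, $e\not\subseteq S$ are independent and uniform. Different colors use different coordinates, so consider one color class. If it has only one edge, there is nothing to prove. Otherwise its edges have nonempty, pairwise disjoint sets of local vertices, and at most one of them has a local vertex in $S$. List the edges of the class not contained in $S$, with that exceptional edge first if it occurs. Each edge then has a vertex outside $S$ and outside all earlier edges, which proves the claim.
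\end{proof}

In the YES case, keep all edges of $G_0$ over the edges of the safe $k$-graph from Lemma \ref{lem:charts}. This gives a safe spanning subgraph with $\lambda Lw^*$ edges.

In the NO case, let $H\in\P$ be a spanning subgraph of $G_0$. Let $H_0\subseteq Z$ be induced by $H$ on a uniformly random full transversal over $U$. By Claim \ref{cl:full}, the transversal contains a uniformly random edge of $G_0$ over each $e\in Z$. Therefore
\begin{equation}\label{eq:count}
e(H)=\lambda\sum_{e\in Z}W(e)\Pr[e\in H_0]=\lambda\sum_\psi\E\,w(\psi^{-1}(H_0)).
\end{equation}

Fix a chart $\psi$ with image $S$. Let $\mathcal T$ be the set of transversals over $S$ with $\sigma_e\in I_e\cup(I_e+p)$ for all $e\in\binom Sk$. This condition involves only the $x_u$. Once these are fixed, the subgraph of $H$ induced on $\{(u,x_u,a):u\in S,\ a\in[s]\}$ satisfies the assumptions of Lemma \ref{lem:safe}. So at most a $\zeta$ fraction of $\mathcal T$ induces an unsafe $k$-graph. The edges inside $S$ have distinct colors, so the full transversals make up exactly a $2^{-\binom nk}$ fraction of $\mathcal T$. By Claim \ref{cl:full}, $\psi^{-1}(H_0)$ is unsafe with probability at most $2^{\binom nk}\zeta$.

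Every $k$-graph $J$ on $[n]$ satisfies
\[
w(J)\le w^*-1_{J\notin\Phi}+(w_0+1)\,1_{J\text{ is unsafe}}.
\]
Substituting this into \eqref{eq:count} and using Lemma \ref{lem:charts}, we get $e(H)\le\lambda L(w^*-\varepsilon_1/2)$.

Finally, let $G=G_0[b]$ with $b=|V(G_0)|^{\lceil k/\delta\rceil}$, so that $e(G)\ge b^k\ge N^{k-\delta}$. Put $\Lambda=b^k\lambda Lw^*$ and $\varepsilon=\varepsilon_1/(2w_0)$. In the YES case $\spn_\P(G)\ge\Lambda$, since blowups of safe $k$-graphs lie in $\P$. In the NO case, Item 1 of Lemma \ref{lem:blowup} gives $\spn_\P(G)\le\Lambda-\varepsilon e(G)$. \qed

\section{Proof of Lemma \ref{lem:three}}\label{sec:three}

For an $i$-partite $i$-graph $Q$ with $1\le i\le k$, let $Q^*$ be the $k$-graph obtained by adding the same $k-i$ new vertices to every edge. Call $\P$ \emph{$i$-universal} if it contains all blowups of all such $Q^*$. By assumption, $\P$ is $1$-universal but not $k$-universal. Fix $j$ such that $\P$ is $j$-universal but not $(j+1)$-universal. Fix a $(j+1)$-partite $(j+1)$-graph $Q$ such that some blowup of $Q^*$ is not in $\P$. After adding isolated vertices, all parts of $Q$ have the same size $t\ge2$. Put $m=t^j$.

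\subsection{The Construction}

We use a randomized graph product, in the manner of Berman and Schnitger \cite{BS}. Let $\Gamma$ be an instance of $\BIC(\alpha,\beta,\theta,\kappa)$ with sides $A,B$ and $n$ vertices. Let $T$ be the least integer with $\mu:=\alpha^T\le1/n$, and let $s$ be the least integer with $\beta^{\kappa s}\le\mu^{3m}$. Then $\mu\ge\alpha/n$. Since $\kappa\ge6m/\theta$, we also have $\beta^s\ge\beta\mu^{\theta/2}$.

Take disjoint sets $X_1,\dots,X_j,Y$ with $|Y|=\lceil\mu^{-8m}\rceil$ and $|X_i|=|Y|^2$, and write $X=X_1\times\dots\times X_j$. Independently and uniformly, choose a list $A_z\in A^T$ for each $z\in X$ and a list $B_y\in B^s$ for each $y\in Y$. Let $G_0\subseteq X\times Y$ be the $(j+1)$-partite $(j+1)$-graph in which $(z,y)$ is an edge when every entry of $A_z$ is adjacent in $\Gamma$ to every entry of $B_y$. It has polynomial size. Put
\[
C=2m3^m\qquad\text{and}\qquad\Lambda_0=C\mu|X||Y|.
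\]

\begin{lemma}\label{lem:pattern}
If $\Gamma$ is a NO instance, then with probability $1-o(1)$, every spanning subgraph of $G_0$ with at least $\Lambda_0$ edges has an induced copy of $Q$.
\end{lemma}

We first deduce Lemma \ref{lem:three}. Output $G=G_0^*[b]$ and $\Lambda=2\Lambda_0b^k$, where $b$ is a sufficiently large fixed power of $|V(G_0^*)|$. Then $\Lambda\ge b^k\ge N^{k-\delta}$. For NO instances, Lemma \ref{lem:pattern} and Item 2 of Lemma \ref{lem:blowup}, with $J=Q^*$, give $\spn_\P(G)\le\Lambda$.

For YES instances, let $A'\times B'$ be the promised biclique. Let $X'$ be the set of $z$ with $A_z$ inside $A'$, and $Y'$ the set of $y$ with $B_y$ inside $B'$. Then $X'\times Y'\subseteq G_0$. By Chernoff's inequality, with probability $1-o(1)$,
\[
|X'||Y'|\ge\tfrac14\mu^{1-\theta}\beta^s|X||Y|\ge\frac{\beta}{4C}\,n^{\theta/2}\Lambda_0.
\]
View $X'$ as a $j$-partite $j$-graph. Apart from isolated vertices, $(X'\times Y')^*[b]$ is an induced subgraph of a blowup of $(X')^*$. So it lies in $\P$, by $j$-universality. As $N=\mathrm{poly}(n)$, we get $\spn_\P(G)\ge N^c\Lambda$ for some constant $c>0$.

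\subsection{Proof of Lemma \ref{lem:pattern}}

The proof is a hypergraph form of the dependent random choice argument for induced K\H{o}v\'ari--S\'os--Tur\'an theorems (see, e.g., \cite{HMST}). We can afford to lose only a small power of $\mu$, and this is where the full strength of Lemma \ref{lem:box} is used.

Call $Y'\subseteq Y$ \emph{large} if $|Y'|\ge4\mu^{3m}|Y|$. Say that $z\in X$ \emph{dominates} $Y'$ if fewer than $|Y'|/(2n)$ elements $y\in Y'$ have $(z,y)\notin G_0$.

\begin{claim}\label{cl:dom}
With probability $1-o(1)$ over the lists $B_y$, the following holds. For every large $Y'$ and every $z$, the probability over $A_z$ that $z$ dominates $Y'$ is at most $\mu$.
\end{claim}

\begin{proof}
A set $B'\subseteq B$ with $|B'|<\beta^\kappa|B|$ contains a given list $B_y$ with probability at most $\mu^{3m}$. By Hoeffding's inequality, except with probability $2^n\exp(-2\mu^{6m}|Y|)=o(1)$, every such set contains fewer than $2\mu^{3m}|Y|$ of the lists. Assume this.

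Given a large $Y'$, let $B'$ be the set of vertices that appear in $B_y$ for at least $|Y'|/(2n)$ elements $y\in Y'$. At least half of the lists $B_y$ with $y\in Y'$ lie inside $B'$, so $|B'|\ge\beta^\kappa|B|$. If $z$ dominates $Y'$, then every entry of $A_z$ is a common neighbor of $B'$. As $\Gamma$ is a NO instance, this has probability at most $\alpha^T=\mu$.
\end{proof}

Call $W\subseteq X\times Y$ \emph{simple} if $W=W_1\cap\dots\cap W_j$, where membership in $W_i$ does not depend on the $X_i$-coordinate. Write $W_z=\{y:(z,y)\in W\}$.

\begin{claim}\label{cl:simple}
With probability $1-o(1)$, every simple $W$ satisfies
\[
\big|\{z:W_z\text{ is large and $z$ dominates }W_z\}\big|\le\mu\,\big|\{z:W_z\ne\emptyset\}\big|+\mu^{2m}|X|.
\]
\end{claim}

\begin{proof}
Fix lists $B_y$ as in Claim \ref{cl:dom}. The lists $A_z$ are independent, so a given $W$ fails with probability at most $\exp(-2\mu^{4m}|X|)$. Each $W_i$ is described by $|X||Y|/|X_i|\le\mu^{8m}|X|$ bits. A union bound completes the proof.
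\end{proof}

Fix $G_0$ satisfying Claim \ref{cl:simple}, and let $H\subseteq G_0$ have at least $\Lambda_0$ edges. Take a random $t$-box in $X$, with cells $z_\omega$ for $\omega\in\Omega=[t]^j$, and an independent uniform $y_0\in Y$. Let $\mathcal E$ be the event that $(z_\omega,y_0)\in H$ for all $\omega$, and put $P=\Pr[\mathcal E]$. Let $\mathcal E_\tau$ be the event that this holds for all $\omega\ne\tau$. Applying Lemma \ref{lem:box} for each $y_0$, and then Jensen's inequality, gives
\begin{equation}\label{eq:P}
P\ge(C\mu)^m\qquad\text{and}\qquad\Pr[\mathcal E_\tau]\le P^{1-1/m}\le\frac{P}{C\mu}.
\end{equation}
In particular, $\mu^m\le P/C$. For disjoint $S,S'\subseteq\Omega$, define
\[
Y(S,S')=\{y\in Y:\ (z_\omega,y)\in H\text{ for }\omega\in S,\ \ (z_\omega,y)\notin G_0\text{ for }\omega\in S'\}.
\]
We want an outcome in $\mathcal E$ that avoids the following bad events.
\begin{enumerate}
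\item[(a)] The box is degenerate.
\item[(b)] $\mathcal E$ holds and $|Y(\Omega,\emptyset)|<\mu^m|Y|$.
\item[(c)] For some disjoint $S,S'$ and some $\tau\notin S\cup S'$, the event $\mathcal E_\tau$ holds, $Y(S,S')$ is large, and $z_\tau$ dominates $Y(S,S')$.
\end{enumerate}
Event (a) has probability at most $jt^2/|Y|^2\le\mu^m$. Event (b) has probability at most $\mu^m$, because $\mathcal E$ says that $y_0\in Y(\Omega,\emptyset)$.

For (c), fix $S,S',\tau$. Condition on $y_0$ and on all elements of the box except the $j$ that form $z_\tau$. Let $W$ be the set of pairs $(z,y)$ such that, when $z_\tau=z$, the event $\mathcal E_\tau$ holds and $y\in Y(S,S')$. Each condition defining $W$ concerns one cell $\omega\ne\tau$, and so ignores some coordinate of $z$. Hence $W$ is simple. By Claim \ref{cl:simple} and \eqref{eq:P}, this choice of $S,S',\tau$ contributes probability at most
\[
\mu\Pr[\mathcal E_\tau]+\mu^{2m}\le2P/C.
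\]
There are $m3^{m-1}$ choices. So the bad events have total probability at most $(2+2m3^{m-1})P/C<P$, and the desired outcome exists. Fix it.

Let $S\subseteq\Omega$. Since (b) fails, $|Y(S,\emptyset)|\ge\mu^m|Y|$. Add the elements of $\Omega\setminus S$ to $S'$ one at a time. Since (c) fails, each step keeps at least a $1/(2n)$ fraction of $Y(S,S')$, provided this set is large. It does stay large, because $\mu^m(2n)^{-m}\ge4\mu^{3m}$. In particular, $|Y(S,\Omega\setminus S)|\ge t$. As $H\subseteq G_0$, each $y$ in this set has $(z_\omega,y)\in H$ exactly when $\omega\in S$.

Identify the first $j$ parts of $Q$ with the sides of the box. The link of each vertex in the last part of $Q$ is then a subset $S$ of $\Omega$. Map that vertex to an unused element of $Y(S,\Omega\setminus S)$. This gives an induced copy of $Q$ in $H$, and completes the proofs of Lemmas \ref{lem:pattern} and \ref{lem:three}. \qed

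\end{document}
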